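# Helices, solitary coils and sproing thresholds of scroll waves with weak tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the ribbon model of twisted scroll waves, together with its complete third-order extension, at weak filament tension. A sharp, explicit stability criterion is obtained for helices of arbitrary amplitude. It shows that, beyond the vicinity of the sproing threshold, helices on long filaments are unstable. Supercoiled helices and solitary coils are then constructed. Solitary coils can exist below threshold, and even at zero background twist, while the helical bifurcation remains supercritical. Finally, the threshold for an excitability jump between no-flux walls is found in closed form.

---

A sufficiently twisted scroll wave deforms its filament into a helix [1,2]. This sproing instability is absent from the lowest-order filament equations [3]. Echebarria, Hakim and Henry [4] captured it with a phenomenological ribbon model. They obtained small helices through a supercritical bifurcation, and related the onset near an excitability jump numerically to an absolute instability. Dierckx and Verschelde [5] later derived the complete third-order filament law from reaction-diffusion (RD) equations, along with the effective tension and the critical twist. Simulations also show secondary instabilities of the helices [2], and supercoiled and localized states in oscillatory media [6]. Amplitude equations with a conservation law address such instabilities only at small amplitude [4,7].

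As stressed in Ref. [4], sproing occurs at a finite wavenumber, which is an obstacle to a gradient expansion. That wavenumber, however, vanishes as the square root of the tension. Weak positive tension is therefore a regime in which the law of Ref. [5] consistently describes sproing, as it describes buckling at weak negative tension [8]. We use this limit to determine which helices are stable, with no restriction to small slopes. We then construct non-helical states and show that the linear threshold gives no lower bound on the background twist needed to sustain a coil. Last, we solve the onset problem for the excitability jump. The results are established for the filament equations, whose connection to RD equations is the expansion of Ref. [5].

Let $\mathbf R(s,t)$ be the filament, $\mathbf T$ its tangent, and $\tau$ the twist of the normal vector $\mathbf p$ pointing to the wave tips. Following Hasimoto [9], we write normal vectors as complex numbers in a frame parallel along $s$, so that $i$ acts as $\mathbf T\times$. The curvature vector $\psi$ has modulus $\kappa$, and the derivative of its phase is the torsion $q$. The normal velocity $u$ and the rotation rate $\omega$ of $\mathbf p$, at a point moving normally, are [5]

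$$u=(a+e\tau^2+f\tau_s+g\kappa^2)\psi+id\tau\psi_s-b\psi_{ss},\tag{1}$$

$$\omega=\omega_0+c\tau^2+D\tau_s+h\kappa^2.\tag{2}$$

Here $c,D,h$ are real and $a,b,d,e,f,g$ are complex. Subscripts 1 and 2 denote real and imaginary parts. The ribbon model, with the constant rigidity $b$ of its dispersion relation, is the case $e=f=h=0$, $g=b$.

Arclength contracts at the rate $\mathrm{Re}(\bar\psi u)$, and $\mathbf T_t$ is represented by $u_s$. The twist kinematics of Refs. [4,10], applied to both the Frenet frame and the ribbon, give

$$\begin{aligned}
(\ln\kappa)_t&=\mathrm{Re}(\bar\psi u)+\mathrm{Re}(u_{ss}/\psi),\\
q_t&=q\,\mathrm{Re}(\bar\psi u)+\mathrm{Im}(\bar\psi u_s)+[\mathrm{Im}(u_{ss}/\psi)]_s,\\
\tau_t&=\tau\,\mathrm{Re}(\bar\psi u)+\mathrm{Im}(\bar\psi u_s)+\omega_s .
\end{aligned}\tag{3}$$

We assume $a_1,b_1,D>0$ and $a_2\ne0$, and orient $\mathbf T$ so that $a_2>0$. The small parameter is $\epsilon=a_1/a_2$. We measure lengths in units of $\epsilon^{-1/2}$ and times in units of $1/a_1$, and divide $b,c,d,e,f,g,h,D$ by $a_2$. Equations (2) and (3) keep their form, while

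$$u=(i+\epsilon\Lambda)\psi,\qquad
\Lambda\psi=(1+e\tau^2+f\tau_s+g\kappa^2)\psi+id\tau\psi_s-b\psi_{ss}.\tag{4}$$

The rescaled coefficients are held fixed as $\epsilon\to0$. The terms omitted in Ref. [5] formally affect $u$ at order $\epsilon^2$. We write $\beta=h+1/2$.

– *Sproing.* On a straight, uniformly twisted filament, the mode of wavenumber $k$ grows at the rate $-\epsilon k^2(1+e_1\tau^2-d_1\tau k+b_1k^2)$. We assume $d_1\neq0$ and $d_1^2>4b_1e_1$, so that sproing sets in at

$$\tau_c=\left(\frac{d_1^2}{4b_1}-e_1\right)^{-1/2},\qquad k_c=\frac{d_1\tau_c}{2b_1}.\tag{5}$$

A helix of radius $R$ with $N$ turns in a periodic box of height $L$ has $|k|=2\pi N/L$. Its slope is $\tan\theta=|k|R$, so that $q=k\cos^2\theta$ and $\kappa=|k|\sin\theta\cos\theta$. By Eq. (3), its shape is steady when $\Lambda_1=0$. Together with conservation of linking number, from a straight filament of twist $\tau_0$, this gives

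$$1+e_1\tau^2-d_1\tau q+b_1q^2+g_1\kappa^2=0,\qquad
\tau_0=\frac{\tau}{\cos\theta}+k(1-\cos\theta).\tag{6}$$

These relations are exact and independent of $\epsilon$. For the ribbon model at $k=k_c$, they give $\tau_0-\tau_c\simeq(2\tau_c+k_c)k_c^2R^2/2$. The quadratic truncation of Ref. [4] has $\tau_c+k_c$ in place of $2\tau_c+k_c$.

Let $\rho,Q,w$ be perturbations of $\ln\kappa,q,\tau$, and set

$$m=d\tau-2bq,\qquad n=2e\tau-dq,\qquad \nu=1+\epsilon\Lambda_2 .$$

The perturbation of $\psi_s/\psi$ is $H=\rho_s+iQ$. That of $\Lambda$ is therefore $\Sigma=nw+fw_s+2g\kappa^2\rho+imH-bH_s$, and

$$\begin{aligned}
\delta(u_{ss}/\psi)&=i\nu(2iqH+H_s)+\epsilon(\partial_s+iq)^2\Sigma,\\
\delta\,\mathrm{Re}(\bar\psi u)&=\epsilon\kappa^2\Sigma_1,\\
\delta\,\mathrm{Im}(\bar\psi u_s)&=\kappa^2(\nu\rho_s+\epsilon q\Sigma_1+\epsilon\,\partial_s\Sigma_2).
\end{aligned}$$

We expand the real fields $\rho,Q,w,\Sigma_1,\Sigma_2$ in modes $\exp(ips+\lambda t)$ and keep the same symbols for their amplitudes:

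$$\begin{aligned}
\Sigma_1&=(n_1+ipf_1)w+(2g_1\kappa^2+b_1p^2-ipm_2)\rho+(ipb_2-m_1)Q,\\
\Sigma_2&=(n_2+ipf_2)w+(2g_2\kappa^2+b_2p^2+ipm_1)\rho-(m_2+ipb_1)Q.
\end{aligned}\tag{7}$$

With $\sigma^2=p^2-\kappa^2$, the linearization of Eq. (3) is, for any $\epsilon$,

$$\begin{aligned}
\lambda\rho&=-i\nu p(2q\rho+Q)-\epsilon[(\sigma^2+q^2)\Sigma_1+2ipq\Sigma_2],\\
\lambda Q&=-i\nu p(2qQ+\sigma^2\rho)-\epsilon[2q\sigma^2\Sigma_1+ip(\sigma^2+q^2)\Sigma_2],\\
\lambda w&=(2ic\tau p-Dp^2)w+ip(\nu+2h)\kappa^2\rho+\epsilon\kappa^2[(\tau+q)\Sigma_1+ip\Sigma_2].
\end{aligned}\tag{8}$$

The allowed wavenumbers are

$$p_j=\frac{2\pi j\cos\theta}{L}=\frac{j\kappa}{N\sin\theta},$$

and it suffices to take $j\ge0$. For either sign of $\sigma\ne0$, the combination $y_\sigma=\rho-Q/\sigma$ obeys

$$\lambda y_\sigma=i\nu p(\sigma-2q)y_\sigma-\epsilon(\sigma-q)^2\left(\Sigma_1-\frac{ip}{\sigma}\Sigma_2\right).\tag{9}$$

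We must identify which modes are periodic deformations of the ribbon. Replacing $\epsilon\Sigma$ by $\zeta$ in the calculation above shows that a normal displacement $\zeta\psi$ produces $y_\sigma=-(\sigma-q)^2(\zeta_1-ip\zeta_2/\sigma)$. For $p\ne0$, a rotation of $\mathbf p$ produces any $w$. Thus all amplitudes are realized except $y_\sigma$ with $\sigma=q$. That amplitude vanishes, its place being taken by a rigid translation.

At $p=0$, the only deformation that changes the shape is a change of radius. The matrix in Eq. (8) then has rank at most one, so the corresponding eigenvalue is its trace, $-\epsilon\kappa^2G_0$, where

$$G_0=2g_1(q^2-\kappa^2)+2qm_1-(\tau+q)n_1.\tag{10}$$

For real $\sigma\ne0$, put $\Delta=\sigma-2q-2c\tau$ and define

$$G(\sigma)=2g_1\kappa^2+2b_1p^2+m_1\Big(\sigma+\frac{p^2}{\sigma}\Big)
+2\beta\kappa^2\,\frac{n_1\Delta-f_1Dp^2+(p^2/\sigma)(n_2D+f_2\Delta)}{\Delta^2+D^2p^2}.\tag{11}$$

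We call a state stable when all its eigenvalues, apart from those of rigid motions and phase shifts, have negative real parts.

*A helix of any amplitude is stable for all sufficiently small $\epsilon$ if*

$$N\sin\theta<1,\qquad G_0>0,\qquad G(\sigma)>0\ \text{ for all }\ \sigma=\pm\sqrt{p_j^2-\kappa^2}\ne q,\quad j\ge1.\tag{12}$$

*It is unstable for all sufficiently small $\epsilon$ if one of these inequalities is strictly reversed.*

To prove this, note that the eigenvalues at $\epsilon=0$ are $ip(\pm\sigma-2q)$ and $2ic\tau p-Dp^2$. If $N\sin\theta>1$, then $p_1<\kappa$ and one eigenvalue has real part $p_1(\kappa^2-p_1^2)^{1/2}>0$. This is the classical instability of a helical vortex under local induction [11], and it persists for small $\epsilon$.

If $p>\kappa$, the three eigenvalues are simple and the twist mode is damped. Each neutral mode has

$$\rho=1,\qquad Q=-\sigma,\qquad w=\frac{2\beta\kappa^2}{\Delta-iDp}.$$

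Its left eigenvector is the functional $y_\sigma$, which takes the value 2 on it. First-order perturbation theory in Eq. (9), with Eq. (7), gives

$$\mathrm{Re}\,\lambda=-\frac\epsilon2(\sigma-q)^2\Big[\mathrm{Re}\,\Sigma_1+\frac p\sigma\,\mathrm{Im}\,\Sigma_2\Big]+O(\epsilon^2)
=-\frac\epsilon2(\sigma-q)^2G(\sigma)+O(\epsilon^2).\tag{13}$$

This settles any finite set of wavenumbers.

Large $p$ needs a separate bound, because $\epsilon$ multiplies the highest derivative. Equations (7)–(9) give

$$\begin{aligned}
\lambda y_{\pm\sigma}&=(i\Omega_\pm-\epsilon b_1p^4)y_{\pm\sigma}+O(\epsilon p^3)(|y|+|w|),\\
\lambda w&=[2ic\tau p-Dp^2+O(\epsilon p^2)]w+O(p+\epsilon p^3)|y|,
\end{aligned}$$

with $\Omega_\pm$ real. In the variables $(y_\sigma,y_{-\sigma},w/(\delta p))$, the Gershgorin radii are $O(\epsilon p^3+\epsilon\delta p^4)$ in the first two rows and $O(1+\epsilon p^2)/\delta$ in the last. Fix $\delta$ small. All the discs then lie in the left half-plane for small $\epsilon$ and for $p$ above a bound independent of $\epsilon$. This completes the proof.

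Since $G\sim2b_1p^2$ at large $p$, only finitely many of the conditions (12) are effective. The first contains no material coefficient. On long filaments, the following statement holds uniformly in the amplitude and the number of turns.

*Given $\delta,M>0$, there are $\epsilon_0$ and $L_0$ such that, for $\epsilon<\epsilon_0$ and $L>L_0$, every helix with $|\tau_0|\ge\tau_c+\delta$ and $\kappa,|q|,|\tau|\le M$ is unstable.*

Indeed, the triples $(\kappa,q,\tau)$ of these helices have a compact closure. Near a point of it with $\kappa>0$, a fixed interval of $p<\kappa$ is unstable for small $\epsilon$.

At a point with $\kappa=0$, Eq. (6) gives $m_1^2=4b_1(\tau^2/\tau_c^2-1)$. If $m_1$ vanished, we would have $|\tau|=\tau_c$ and $q\ne0$. Then $\theta\to0$ and $|\tau_0|\to\tau_c$ on approaching that point, which is excluded. Hence $G=2\sigma(b_1\sigma+m_1)$ is negative on a closed interval of $\sigma$ avoiding $0$ and $\pm q$. The unperturbed eigenvalues are simple there, so Eq. (13) holds uniformly for nearby triples, and again a fixed interval of $p$ is unstable.

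Finitely many such neighborhoods cover the closure. The spacing of the $p_j$ is at most $2\pi/L$, so each unstable interval contains an allowed mode when $L$ is large.

– *Coils.* We next seek non-helical filaments carried rigidly by a screw field $\mathbf K=\varpi\,\hat{\mathbf z}\times\mathbf R+v\,\hat{\mathbf z}$. The twist profile is steady when $\mathbf p$ rotates at a uniform rate relative to the moving frame. Tangential motion adds $(\mathbf K\cdot\mathbf T)\tau$ to $\omega$. With primes denoting $\partial_s$, the equations are therefore

$$(i+\epsilon\Lambda)\psi=\mathbf K_\perp,\qquad
D\tau'+c\tau^2+(\mathbf K\cdot\mathbf T)\tau+h\kappa^2-\varpi T_z=\text{const}.\tag{14}$$

Set $I_1=\mathbf K\cdot\mathbf T$ and $I_2=|\mathbf K|^2/2+\varpi T_z$. From $\mathbf K'=\varpi\,\hat{\mathbf z}\times\mathbf T$ we get $\varpi\hat{\mathbf z}_\perp=i(u'+I_1\psi)$, and hence the exact balances

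$$I_1'=\epsilon\kappa^2\Lambda_1,\qquad I_2'=\epsilon\,\mathrm{Re}\big[\overline{\Lambda\psi}\,(u'+I_1\psi)\big].\tag{15}$$

At $\epsilon=0$ the solutions are Kida's vortex filaments, which have the shapes of Kirchhoff rods [12]. We consider those with constant torsion $q\ne0$ and

$$\kappa=2\eta\,\mathrm{dn}(\eta s\,|\,\mu),\qquad 0<\mu\le1,\qquad \xi\equiv\kappa'/\kappa .$$

They satisfy $\kappa''=(2-\mu)\eta^2\kappa-\kappa^3/2$, and have

$$I_1=2q,\qquad \varpi\hat{\mathbf z}_\perp=(iq-\xi)\psi,\qquad \varpi T_z=q^2+(2-\mu)\eta^2-\kappa^2/2 .$$

For $\mu<1$ these are supercoiled helices. For $\mu=1$ the curve is Hasimoto's soliton [9], a solitary coil on an asymptotically straight filament.

Writing $\tau=\tau_\infty+w$, where $\tau_\infty$ parameterizes the constant in Eq. (14), we obtain

$$Dw'+Uw+cw^2+\beta\kappa^2=0,\qquad U=2(q+c\tau_\infty).\tag{16}$$

Suppose that $U\ne0$ and that $w$ is a solution depending smoothly on $(q,\tau_\infty)$. For $\mu<1$, we require it to have the period of $\kappa$, with $U+2cw$ of nonzero mean. For $\mu=1$, we require it to vanish at both ends, so that $\tau_\infty$ is the background twist. Let $\langle\cdot\rangle$ be the average with weight $\kappa^2ds$ over a period or over the line.

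*At fixed $\eta$ and $\mu$, each nondegenerate root $(q,\tau_\infty)$ of*

$$\langle\Lambda_1\rangle=0,\qquad\langle\xi\Lambda_2\rangle=0\tag{17}$$

*continues, for small $\epsilon>0$, to an exact supercoil or solitary coil of Eqs. (2)–(4).*

The proof uses Melnikov's method, as applied to Ginzburg–Landau perturbations of Schrödinger waves in Ref. [13]. Introduce $\chi=\sqrt\epsilon\,\psi'$. Equation (14) is then a slow–fast system, smooth in $\sqrt\epsilon$, with slow variables $(R_x,R_y,\mathbf T,\tau)$ and fast equations

$$\sqrt\epsilon\,\psi'=\chi,\qquad\sqrt\epsilon\,b\chi'=i\psi-\mathbf K_\perp+O(\sqrt\epsilon).$$

The fast exponents $\pm(i/b)^{1/2}$ are not imaginary, because $b_1>0$. By Fenichel's theorem [14], compact parts of the normally hyperbolic manifold $i\psi=\mathbf K_\perp$, $\chi=0$ persist, with any finite smoothness in $\sqrt\epsilon$ and the parameters. The perturbed manifold can be chosen rotationally symmetric. On it, the flow and $\Lambda\psi$ are regular perturbations of their values at $\epsilon=0$.

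Take the section $R_x^2+R_y^2=\text{const}$ through a point where $\xi\ne0$. It is transverse, since $|\mathbf K|^2=4q^2+\kappa^2$. Modulo rotations, $(I_1,I_2,\tau)$ are coordinates on it, because the gradients of $I_1$ and $I_2$ with respect to $\mathbf T$, namely $i\psi$ and $(iq-\xi)\psi$, are independent.

For $\mu<1$, the return map has a twist multiplier different from one, so its fixed-point equation for $\tau$ can be solved. The remaining conditions are that $I_1$ and $I_2$ return to their initial values.

For $\mu=1$, the straight filament is a hyperbolic equilibrium, with exponents $\pm\eta\pm iq$ and $-U/D$. Take $U>0$; otherwise exchange the stable and unstable manifolds. In the section, the unstable manifold is a point and the stable manifold is a graph over $\tau$. They meet when their values of $I_1$ and $I_2$ agree. These values follow by integrating Eq. (15) from $s=\mp\infty$.

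In both cases the two mismatches, divided by $\epsilon$, converge with their parameter derivatives to

$$\int\kappa^2\Lambda_1\,ds,\qquad\int\kappa^2(q\Lambda_1+\xi\Lambda_2)\,ds.$$

The implicit function theorem proves the claim, uniformly along compact families of roots.

To solve Eq. (17), we use

$$\Lambda=1+e\tau^2+f\tau'+g\kappa^2-d\tau q+bq^2+i(d\tau-2bq)\xi-b\kappa''/\kappa,\tag{18}$$

together with $\langle\kappa''/\kappa\rangle=-\langle\xi^2\rangle$ and $\langle\xi F(\kappa)\rangle=0$ for any polynomial $F$.

Assume $k_c+c\tau_c\neq0$, fix $\mu$, and let $\eta$ be small. The operator $(D\partial_s+U)^{-1}$ has norm $1/|U|$ on bounded functions. Contraction therefore gives an admissible solution $w=O(\eta^2)$ of Eq. (16). Differentiating that equation gives $w'=O(\eta^3)$, so $w=-\beta\kappa^2/U+O(\eta^3)$. Also $|\xi|\le\eta$ and $\langle\xi^2\rangle\propto\eta^2$. With $m$ and $n$ evaluated at $\tau_\infty$, it follows that

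$$\begin{aligned}
\langle\Lambda_1\rangle&=1-\frac{\tau_\infty^2}{\tau_c^2}+\frac{m_1^2}{4b_1}+\Big(g_1-\frac{n_1\beta}{U}\Big)\langle\kappa^2\rangle+b_1\langle\xi^2\rangle+O(\eta^3),\\
\frac{\langle\xi\Lambda_2\rangle}{\langle\xi^2\rangle}&=m_1+O(\eta^2).
\end{aligned}$$

The error bounds also hold for derivatives in $(q,\tau_\infty)$. At $\eta=0$, the root $(k_c,\tau_c)$ has Jacobian $-4b_1/\tau_c\ne0$, and $n_1=-2/\tau_c$ there. Coils of every modulus $\mu$ therefore branch from the sproing threshold, with

$$\frac{\tau_\infty^2}{\tau_c^2}=1+g_*\langle\kappa^2\rangle+b_1\langle\xi^2\rangle+O(\eta^3),\qquad
g_*=g_1+\frac{\beta}{\tau_c(k_c+c\tau_c)}.\tag{19}$$

Here $\epsilon\to0$ is taken at fixed $\eta$.

For the solitary coil, $\langle\kappa^2\rangle=8\eta^2/3$ and $\langle\xi^2\rangle=\eta^2/3$. Hence *solitary coils exist below the sproing threshold whenever $b_1+8g_*<0$.* In the original ribbon model this condition reads

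$$-\frac{2d_1^2}{9b_1}<d_1+2b_1c<0.\tag{20}$$

It can hold with $d_1>0$, for which helices bifurcate supercritically. The difference is that a uniform helix draws its writhe from the local twist, whereas a moving coil is fed by a flux of twist and can accumulate it.

The solitary branch can be followed far from threshold when $c,D,e,f$ are small. For bounded $\eta$ and $q$ away from zero, the same contraction gives $w'=O(\eta^3)$ and $w=-\beta\kappa^2/U+O((D+|c|)\eta^3)$. In the limit where these four coefficients vanish, take $\beta d_1<0$ and set

$$X=-2\beta d_1\eta^2,\qquad r=-\frac{b_1+8g_1}{6\beta d_1}.$$

Then $d_1qw=X\,\mathrm{sech}^2\eta s$. Using $\langle\mathrm{sech}^2\eta s\rangle=2/3$ and $\langle\xi^2\mathrm{sech}^2\eta s\rangle=2\langle\xi^2\rangle/5$, Eq. (17) becomes

$$1-d_1q\tau_\infty+b_1q^2+(r-\tfrac23)X=0,\qquad d_1q\tau_\infty+\tfrac25X=2b_1q^2 .$$

Its solution with $d_1q>0$ is

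$$b_1q^2=1-(\tfrac4{15}-r)X,\qquad
\frac{\tau_\infty}{\tau_c}=\frac{1-(\tfrac7{15}-r)X}{\sqrt{1-(\tfrac4{15}-r)X}},\tag{21}$$

and it is nondegenerate as long as $q\ne0$.

If $r<7/15$, the background twist changes sign at $X_*=(7/15-r)^{-1}$, where $b_1q^2=X_*/5>0$. The functions $\langle\Lambda_1\rangle$ and $\langle\xi\Lambda_2\rangle/\langle\xi^2\rangle$, with their derivatives in $(q,\tau_\infty)$, approach their limits uniformly for $X$ between $0$ and a value slightly above $X_*$. This whole branch therefore persists for small $c,e,f$ and small $D>0$.

Now take also $d_1,e_1,g_1>0$. Equation (6) then forces $\tau q>0$ and $|\tau_0|\ge|\tau|>\tau_c$ for every helix. Applying the intermediate value theorem along the solitary branch gives the following result.

*There is an open set of coefficients for which no helix exists below $\tau_c$, while solitary coils exist at every background twist $0\le\tau_\infty\le\tau_c-\delta$, for any $\delta>0$ and sufficiently small $\epsilon$.*

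– *Inhomogeneous twist.* We finally consider a straight filament between no-flux walls at $z=0$ and $L$. As in the model of Ref. [4], the inhomogeneity enters only through $\omega_0(z)$. We take $\omega_0$ monotone, with total variation $\Delta\omega$, which covers both a jump and a linear gradient. We assume $c\ne0$ and set $\tau_m=|\Delta\omega/c|^{1/2}$.

The steady twist solves $D\tau'+c\tau^2=\omega_*-\omega_0(z)$, with $\tau=0$ at the walls. To bound it, we may use the symmetries of this equation to take $c>0$ and $\omega_0$ nonincreasing. The Cole–Hopf substitution $\tau=D\phi'/(c\phi)$ identifies $\phi$ as the principal Neumann eigenfunction of $(D^2/c)\partial_z^2+\omega_0$. Thus $\omega_*$ lies between the extremes of $\omega_0$, and twist perturbations decay.

Since $D\tau'\le c(\tau_m^2-\tau^2)$ and $\tau$ vanishes at both ends, $|\tau|$ cannot exceed $\tau_m$. Moreover, $\tau'\exp(2c\int\tau\,dz/D)$ is nondecreasing, so $\tau'$ changes sign at most once. For every $L$,

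$$|\tau|\le\tau_m,\qquad D|\tau'|\le2\Delta\omega,\qquad\int_0^L|\tau'|\,dz\le2\tau_m.\tag{22}$$

A transverse displacement $W$ obeys

$$\lambda W=\mathcal MW'',\qquad
\mathcal M=i+\epsilon(A+id\tau\partial_z-b\partial_z^2),\qquad A=1+e\tau^2+f\tau',\tag{23}$$

with $W'=W'''=0$ at the walls.

*If $1+e_1\tau_m^2>0$, there are $\epsilon_0$ and $L_0$ such that the filament is stable for all $\epsilon<\epsilon_0$ and all $L>L_0$. If $1+e_1\tau_m^2<0$ and $\omega_0$ is a step at $L/2$, then for each small $\epsilon$ the filament is unstable for all sufficiently large $L$.*

For the first claim, suppose that $\lambda\neq0$ and $\mathrm{Re}\,\lambda\ge0$. All constants $C$ below are independent of $\epsilon$ and $L$. Testing Eq. (23) against $W''$ gives

$$-\lambda\|W'\|^2=i\|W''\|^2+\epsilon\big[(W'',AW''+id\tau W''')+b\|W'''\|^2\big].$$

The real part yields $\|W'''\|\le C\|W''\|$. Since $\|W''\|^2\le\|W'\|\|W'''\|$, we get $\|W''\|\le C\|W'\|$, and then $k^2\equiv|\lambda|\le C$.

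We now switch to the weighted scalar product

$$(Y,Z)=\int_0^LE\,\bar YZ\,dz,\qquad E=\exp\Big(-\epsilon d_1k^2\int_0^z\tau\,dz'\Big),$$

and normalize $\|W\|=1$. For $Y$ with Neumann conditions,

$$(Y,\mathcal MY)=i\|Y\|^2+\epsilon b\|Y'\|^2+O(\epsilon)\|Y\|(\|Y\|+\|Y'\|).$$

Because $i$ and $b$ are not collinear, this gives, for small $\epsilon$,

$$\|Y\|+\sqrt\epsilon\,\|Y'\|\le C\|\mathcal MY\|.\tag{24}$$

The function $Z=W''+i\lambda W$ has Neumann conditions and satisfies

$$\mathcal MZ=i\epsilon\lambda(AW+id\tau W'-bW'').\tag{25}$$

Substituting $W''=Z-i\lambda W$ and using Eq. (24), we find $\|Z\|+\sqrt\epsilon\|Z'\|\le C\epsilon k^2(1+\|W'\|)$. Testing the definition of $Z$ against $W$ gives

$$i\lambda=\|W'\|^2-\epsilon d_1k^2(W,\tau W')+(W,Z).\tag{26}$$

Consequently $\|W'\|\le Ck$, $i\lambda=k^2[1+O(\epsilon)]$, and $\|W''+k^2W\|\le C\epsilon k^2$. Testing Eq. (25) against $W$, and integrating the $Z''$ term by parts, we obtain

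$$(W,Z)=-i\epsilon k^2\big(W,(A+bk^2)W\big)+\epsilon dk^2(W,\tau W')+O(\epsilon^{3/2}k^2).$$

The coupling $d_1$, which drives sproing, now cancels from Eq. (26). Taking the imaginary part and integrating the $d_2$ term by parts leaves

$$\mathrm{Re}\,\lambda=-\epsilon k^2\left\{\int_0^LE|W|^2\Big[1+e_1\tau^2+\Big(f_1+\frac{d_2}2\Big)\tau'\Big]dz+b_1k^2+O(\sqrt\epsilon)\right\}.\tag{27}$$

It remains to exclude modes concentrated at the jump or at a wall, where $\tau'$ is not small. The density $P=E(k^2|W|^2+|W'|^2)$ obeys

$$P'=(E'/E)P+2E\,\mathrm{Re}[\bar W'(W''+k^2W)].$$

Thus $\int P\,dz\le Ck^2$ and $\int|P'|\,dz\le C\epsilon k^2$, so that $E|W|^2\le C(L^{-1}+\epsilon)$ everywhere. By Eq. (22), the $\tau'$ term in Eq. (27) is $O(L^{-1}+\epsilon)$. The expression in braces is then positive for small $\epsilon$ and large $L$, which contradicts $\mathrm{Re}\,\lambda\ge0$.

For the second claim, fix a small $\epsilon$ and put $x=z/L$. The function $\phi$ is proportional to $\cos k_-z$ below the step and to $\cosh k_+(L-z)$ above it, with $k_-L<\pi$ and $k_-^2+k_+^2=(c\tau_m/D)^2$. As $L\to\infty$, the coefficient $i+\epsilon A$ therefore converges boundedly, almost everywhere, to

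$$\alpha(x)=\begin{cases}\alpha_-=i+\epsilon,&x<1/2,\\ \alpha_+=i+\epsilon(1+e\tau_m^2),&x>1/2.\end{cases}$$

For smooth, compactly supported $Y(x)$, we have $\mathcal MY\to\alpha Y$ in $L^2(0,1)$. The coercivity estimate behind Eq. (24), taken with $E=1$, bounds $\mathcal M^{-1}$ uniformly. Hence $\mathcal M^{-1}\to1/\alpha$ strongly, and its product with the compact Neumann resolvent $S=(1-\partial_x^2)^{-1}$ converges in norm.

With $\hat\lambda=L^2\lambda$ and $W=SV$, Eq. (23) reads $V=(1-\hat\lambda\mathcal M^{-1})SV$. By the operator form of Rouché's theorem [15], every isolated eigenvalue of the Neumann problem $\alpha W_{xx}=\hat\lambda W$ is a limit of rescaled eigenvalues of Eq. (23).

The nonzero limiting eigenvalues include $\hat\lambda=-4\alpha_+\zeta^2$, where $\zeta\neq0$ solves

$$\tan\zeta+\gamma\tan\gamma\zeta=0,\qquad\gamma^2=\alpha_+/\alpha_- .$$

The numbers $\alpha_\pm$ are close to $i$ and have real parts of opposite signs, so $\gamma$ is not real. Thus $\tan\gamma\zeta\to\pm i$ as $\mathrm{Re}\,\zeta\to\infty$ in a horizontal strip. The equation $\tan\zeta=\mp i\gamma$ has a root $\zeta_0$, since $\gamma\ne\pm1$. Hurwitz's theorem then gives roots near $\zeta_0+\pi j$ for large $j$. These have $\mathrm{Re}\,\hat\lambda>0$ because $\mathrm{Re}\,\alpha_+<0$, which proves the claim.

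For $e_1<0$, the threshold of a long filament crossing an excitability jump therefore tends, at weak tension, to

$$\tau_a=(-e_1)^{-1/2}=\tau_c\sqrt{1+\frac{d_1^2}{4b_1|e_1|}}.\tag{28}$$

It is set by the twist correction to the tension, which the ribbon model omits. For $e_1\ge0$, including that model, the filament remains stable at any fixed multiple of $\tau_c$ once the tension is weak enough. The finite threshold computed in Ref. [4] was obtained at $a_1=a_2$, outside this limit.

In conclusion, weak tension makes the stability of finite-amplitude helices, the selection of coils and the onset between walls analytically accessible, through Eqs. (12), (17)–(21) and (28). The stability of the coils remains open, and so does the final state of a long filament whose helices are unstable. We have also not determined which kinetics realize the subcritical ranges. Since the coefficients can be computed from two-dimensional response functions [5], the criteria can be evaluated for a given medium without fitting.
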